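\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Ranked forests, exploration processes, and a Ray--Knight theorem with measurable interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the flow of continuous state branching processes with a branching mechanism which has finite mean and satisfies Grey's condition, and with an interaction which is only Borel and locally bounded on $(0,\infty)$. We prove that this flow is given by the local times of a continuous exploration process if and only if the population can die out and cannot explode. The exploration process is then unique in law, and it is a limit of contour processes of discrete forests.
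\end{abstract}

\noindent{\bf Keywords:} Branching process with interaction, stochastic flow, exploration process, Ray--Knight theorem.

\noindent{\bf AMS classification:} 60J80; 60F17; 60J55; 60H10.

\section*{Introduction}
The genealogy of a branching population can be coded by one real valued path, the exploration (or height) process. A Ray--Knight theorem says that the local time of this path at level $t$ is the size of the population at time $t$. This paper determines which populations with density dependent growth admit such a coding. The populations are the solutions of the equation of Dawson and Li \cite{DL},
\begin{equation}\label{sde}
Z_v=u+\int_t^v f(Z_r)\,dr+\sqrt{2\beta}\int_t^v\!\!\int_0^{Z_r}W(dr,dw)+\int_t^v\!\!\int_0^{Z_{r-}}\!\!\int_0^\infty y\,\widetilde M(dr,dw,dy),
\end{equation}
where the two noises describe the branching and $f$ is the interaction.

For linear $f$ the theorem can be found in Duquesne and Le Gall \cite{DLG}, and in Delmas \cite{De} for the supercritical case, where the path is reflected below a level $a$. Ba, Pardoux and Sow \cite{BPS} recovered Delmas' theorem for Feller's diffusion as a limit of binary Galton--Watson forests. Le, Pardoux and Wakolbinger \cite{LePW} did the same for a logistic $f$. Following Norris, Rogers and Williams \cite{NRW}, Ba and Pardoux \cite{BP} treated the diffusions with $f\in C^1$, $f(0)=0$ and $f'$ bounded above. Li, Pardoux and Wakolbinger \cite{LiPW} allowed jumps, for the same class of $f$, provided that $\beta>0$; see Dram\'e and Pardoux \cite{DP} for discrete approximations. Berestycki, Fittipaldi and Fontbona \cite{BFF} allowed $\beta=0$, provided that $f$ is concave with a nonpositive and locally Lipschitz derivative. All these constructions use $f'$, either as a drift or as a pruning rate.

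We assume only that $f$ is Borel and locally bounded on $(0,\infty)$, with any behaviour at $0$ and at $\infty$. The branching mechanism has finite mean and satisfies Grey's condition, which is already necessary when $f=0$. We allow $\beta=0$. Our main result, Theorem \ref{main}, says that \emph{the Ray--Knight theorem holds if and only if the population can die out and cannot explode}. It describes the local times at the inverse local times of all levels, and this determines the law of the exploration process. Each of the hypotheses on $f$ listed above implies our criterion. In the binary case, when $f$ is bounded near $0$, we also show that the exploration process solves
\begin{equation}\label{eqH}
\beta H_s=\sqrt{2\beta}\,B_s+L_s(0)-L_s(a)+\int_0^a f(L_s(t))\,dt,
\end{equation}
an equation in which $f'$ does not appear.

As in \cite{BPS}, we take a limit of discrete forests, but we use no semimartingale decomposition of the contour process to do so. Tightness comes from an estimate on the coalescence of two solutions, which rests on a scale function built from a subordinator. The idea of recovering a path from a system of coalescing curves is due to T\'oth and Werner \cite{TW}; see also A\"id\'ekon, Hu and Shi \cite{AHS} and Yu \cite{Yu}. Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP} recently showed that a joint Ray--Knight theorem yields a functional limit theorem for self-interacting random walks, and characterizes the limit. They assume that the curves are powers of squared Bessel processes and that their merging points converge, so their theorem does not apply here. Our treatment of \eqref{sde} combines Zvonkin's change of scale \cite{Zv} with Le Gall's use of the maximum of two solutions \cite{LG}. Related scale functions appear in Czarna, P\'erez, Rolski and Yamazaki \cite{CPRY}.

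In Section 1 we construct the flow and define its exploration process. Section 2 introduces the discrete forests, their Ray--Knight identity and the coalescence estimate. Section 3 contains the convergence of the populations and of the contour processes. The main theorem and equation \eqref{eqH} are proved in Section 4.

\section{Preliminaries}
Let $\beta\ge0$, let $\pi$ be a measure on $(0,\infty)$ with $\int(y\wedge y^2)\pi(dy)<\infty$, and put
\[
\varphi(y)=e^{-y}-1+y,\qquad \psi(\lambda)=\beta\lambda^2+\int\varphi(\lambda y)\,\pi(dy).
\]
A linear term in the branching mechanism is regarded as part of $f$. We assume throughout Grey's condition
\begin{equation}\label{grey}
\int_1^\infty\frac{d\lambda}{\psi(\lambda)}<\infty .
\end{equation}
In \eqref{sde}, $W$ is a white noise on $(0,\infty)^2$ and $\widetilde M$ is an independent compensated Poisson measure with intensity $dr\,dw\,\pi(dy)$. A \emph{compact interval} always means a compact subinterval of $(0,\infty)$. The function $f$ is Borel and bounded on compact intervals, and we set $f(0)=0$. For Lipschitz $f$, equation \eqref{sde} has a pathwise unique nonnegative strong solution \cite[Section 2]{DL}.

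\subsection{The flow}
Let $S$ be the subordinator with drift $\beta$ and L\'evy measure $\pi(y,\infty)dy$. Its Laplace exponent is $\Phi(\lambda)=\psi(\lambda)/\lambda$, which increases to $\infty$ by \eqref{grey}. Since $\P(S_r\le K)\le e^{\lambda K-r\Phi(\lambda)}$, the passage times of $S$ have all exponential moments. The potential measure $U$ of $S$ has a locally integrable density. Indeed, $U(dy)\le dy/\beta$ if $\beta>0$. If $\beta=0$, the L\'evy measure is infinite and absolutely continuous, so each $S_r$ has a density \cite[Theorem 27.7]{Sa}.

Let $\mathcal S$ be the generator of $S$. By Fubini's theorem, the generator of \eqref{sde} maps $p$ to
\begin{equation}\label{gen}
z\,\mathcal Sp'(z)+f(z)p'(z).
\end{equation}

\begin{prop}\label{strong}
Let $\mathcal B$ be the class of Borel functions which are bounded by a given constant and vanish outside a given compact interval $I$. If $f\in\mathcal B$, then \eqref{sde} has a pathwise unique strong solution. If $f_n\in\mathcal B$ and $f_n\to f$ a.e., the corresponding solutions converge locally uniformly in probability.
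\end{prop}
\begin{proof}
Take $t=0$, and fix $u$ and a horizon $v$. Enlarge $I$ so that the functions at hand are a.e.\ limits of smooth elements of $\mathcal B$. The constants below depend only on $\psi$, $\mathcal B$, $u$ and $v$.

\emph{Step 1.} Let $Z$ be a solution with drift in $\mathcal B$. If $h\ge0$ is smooth with compact support, then $q(z)=\int h(z+y)U(dy)$ satisfies $\mathcal Sq=-h$. It\^o's formula for the function $\int_0^zq$ gives
\begin{equation}\label{kry}
\E\int_0^vZ_rh(Z_r)\,dr\le C\sup_{z\ge0}\int h(z+y)U(dy).
\end{equation}
Since $U$ has a locally integrable density, the right side is continuous under bounded a.e.\ convergence of functions supported in a fixed compact set. Hence \eqref{kry} extends to bounded Borel $h\ge0$ supported in $I$. Moreover, $\E\int_0^vh(Z_r)dr$ tends to $0$, uniformly in $Z$, when such an $h$ tends to $0$ boundedly and a.e.

\emph{Step 2.} For a smooth $g\in\mathcal B$, put $\gamma(z)=g(z)/z$ and
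\[
q(z)=\E\exp\int_0^\infty\gamma(z+S_r)\,dr,\qquad p(z)=\int_0^zq .
\]
The exponent is bounded in absolute value by $\|\gamma\|_\infty$ times the passage time of $S$ above $\max I$. Hence $1/C\le q\le C$, with $C$ independent of $g$. Differentiation under the expectation shows that $q$ is smooth with bounded derivatives. The Markov property gives $\mathcal Sq+\gamma q=0$. Thus \eqref{gen} equals $(f-g)p'$.

\emph{Step 3.} Let $Z,Z'$ be solutions with drifts $f_1,f_2$ and the same noises, and let $D=Z-Z'$. We claim that
\begin{equation}\label{max}
D_v^+=D_0^++\int_0^v\1_{\{D_{r-}>0\}}\,dD_r .
\end{equation}
Take Yamada--Watanabe functions $\phi_n$, which vanish on $\R_-$ and satisfy $\phi_n'\uparrow\1_{(0,\infty)}$ and $0\le\phi_n''(z)\le2/(nz)$. The continuous part of $D$ has bracket $2\beta\int|D_r|dr$. The jumps of $D$ are directed away from $0$ and have intensity $|D_r|\,dr\,\pi(dy)$. So the second order terms in It\^o's formula for $\phi_n(D)$ are nonnegative, and their compensator is at most
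\[
\int_0^v\Big(\frac{2\beta}n+\int\min\Big(\frac{y^2}n,|D_r|y\Big)\pi(dy)\Big)dr,
\]
which tends to $0$. This proves \eqref{max}.

By \eqref{max}, $Z\vee Z'$ and $Z\wedge Z'$ satisfy \eqref{sde} with drifts equal at each time to $f_1(Z)$ or $f_2(Z')$, according to which process they follow. Let $Z_0=Z_0'=u$. The nonnegative process $p(Z\vee Z')-p(Z\wedge Z')$ is comparable to $|D|$. It is the sum of a local martingale and of a drift bounded by $C(|f_1-g|(Z)+|f_2-g|(Z'))$. Optional stopping gives
\begin{equation}\label{stab}
\P\Big(\sup_{r\le v}|Z_r-Z'_r|>\delta\Big)\le\frac C\delta\,\E\int_0^v\big(|f_1-g|(Z_r)+|f_2-g|(Z'_r)\big)dr .
\end{equation}

\emph{Step 4.} Letting $g\to f$ in \eqref{stab} and using Step 1, we obtain pathwise uniqueness and the stated continuity. For existence, take smooth $g_n\to f$ a.e. By \eqref{stab}, the solutions $Z^n$ converge locally uniformly in probability to a process $Z$. It satisfies \eqref{kry} by Fatou's lemma. The stochastic integrals converge. So do the drifts, by Step 1 and the inequality
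\[
|g_n(Z^n)-f(Z)|\le|g_n-g_m|(Z^n)+|g_m(Z^n)-g_m(Z)|+|g_m-f|(Z).\qedhere
\]
\end{proof}

For general $f$, the solutions with drifts $f\1_{[1/n,n]}$ agree until they leave $(1/n,n)$. They define the unique solution of \eqref{sde} up to the time when it has left every compact interval. There are no negative jumps, so by the strong Markov property a given interval is crossed downwards only finitely often in finite time. Therefore, if that time is finite, the solution tends to $0$ or to $\infty$, and we keep it there afterwards.

We call the result the \emph{line} $Z^{t,u}$, and we set $Z^{t,u}_v=u$ for $v<t$. The \emph{flow} is the family of all lines. Lines do not cross once started, because jumps preserve their order and they stay together when they meet. By \eqref{max} and Gronwall's lemma, two solutions are also ordered if their initial values and their drifts are ordered and one of the drifts is Lipschitz.

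Our criterion is the following.
\begin{itemize}
\item[(A)] Almost surely, no given line reaches $\infty$ in finite time, and some line reaches $0$ in finite time with positive probability.
\end{itemize}

\begin{lem}\label{approx}
Assume {\rm(A)}. There are Lipschitz functions $g_m$, with compact support in $(0,\infty)$, which converge to $f$ a.e. They are uniformly bounded on compact intervals, and also near $0$ if $f$ is. Their lines $Z^{(m),t,u}$ converge to $Z^{t,u}$ locally uniformly in probability, and for every $\eps>0$,
\begin{equation}\label{extm}
\lim_{\eta\to0}\limsup_m\P\big(Z^{(m),0,\eta}_\eps>0\big)=0 .
\end{equation}
\end{lem}
\begin{proof}
Let $\sigma_\eta$ be the hitting time of $\eta$ by a line for which $\P(\sigma_0\le v)>0$. For small $\eta$, the strong Markov property gives
\[
\P(\sigma_0\le v,\ \sigma_0-\sigma_\eta\le\eps)\le\P(\sigma_\eta\le v)\,\P(Z^{0,\eta}_\eps=0).
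\]
Since $\sigma_\eta\uparrow\sigma_0$, we obtain
\begin{equation}\label{ext}
\lim_{\eta\to0}\P(Z_\eps^{0,\eta}>0)=0 .
\end{equation}

Take smooth functions $h_m$ with the stated support, convergence and boundedness properties. For any such sequence, Proposition \ref{strong}, applied after truncation, shows that the lines converge to those of $f$ as long as the latter stay in a given compact interval. As there is no explosion, for fixed $\kappa>0$,
\[
\limsup_m\P\big(\text{the $h_m$--line from $(0,\eta)$ stays above $\kappa^2$ during }[0,\eps]\big)\le\P(Z^{0,\eta}_\eps>0).
\]
This remains true for all rational $\eta,\eps$ if $\kappa=\kappa_m\to0$ slowly enough. Put
\[
g_m(z)=\min\big(h_m(z),\,c_m(z-\kappa_m)^+\big),
\]
with $c_m$ so large that $g_m=h_m$ on $[2\kappa_m,\infty)$. By comparison, the $g_m$--line reaches $\kappa_m^2$ no later than the $h_m$--line. From there it stays below a solution with zero drift, until the latter exceeds $\kappa_m$. That solution exceeds $\kappa_m$ with probability at most $\kappa_m$. By \eqref{grey}, it survives a time $\eps$ with probability $O(\kappa_m^2)$. Thus \eqref{ext} gives \eqref{extm}.

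It remains to extend the convergence beyond the time when $Z^{t,u}$ hits a small $\eta$. If this happens before a given horizon, then $Z^{(m),t,u}\le2\eta$ at that time, except with vanishing probability. By \eqref{extm} and \eqref{ext}, both processes then die within a time $\eps$ with high probability. Meanwhile they lie below lines started from $\delta>2\eta$. These reach $2\delta$ within a time $\eps$ with a probability which tends to $0$ with $\eps$, uniformly in $m$. We conclude by choosing $\delta$, then $\eps$, then $\eta$.
\end{proof}

\subsection{Exploration processes}
\begin{defn}\label{def}
Let $a,x>0$. An \emph{exploration process} of the flow, with ceiling $a$ and mass $x$, is a continuous process $H$ with values in $[0,a]$, together with a finite random time $\tau$, such that $H_0=0$, $H_s=0$ for $s\ge\tau$, and the following hold.
\begin{itemize}
\item[(a)] The occupation measure of $H$ on $[0,\tau]$ is a.s.\ absolutely continuous.
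\item[(b)] For each $t\in[0,a)$, the limit
\begin{equation}\label{lt}
L_s(t)=\lim_{\eps\downarrow0}\frac1\eps\int_0^s\1_{\{t<H_r\le t+\eps\}}dr
\end{equation}
exists in probability, uniformly in $s$, and $L_\tau(0)=x$.
\item[(c)] With $T(t,u)=\tau\wedge\inf\{s:L_s(t)>u\}$, we have, in the sense of finite dimensional laws,
\[
\{L_{T(t,u)}(v),\ 0\le t\le v<a,\ u>0\}\stackrel{(d)}=\{Z^{t,u}_v\wedge Z^{0,x}_v,\ 0\le t\le v<a,\ u>0\}.
\]
\end{itemize}
\end{defn}
The minimum in (c) is there because the exploration stops when the initial mass $x$ is exhausted. The case $t=0$, $u\le x$ is the usual second Ray--Knight theorem.

\begin{lem}\label{uniq}
For given $a$ and $x$, all exploration processes $(H,\tau)$ have the same law.
\end{lem}
\begin{proof}
Each $L_\cdot(t)$ is continuous and nondecreasing. So, for $s\le\tau$, we have $s\le T(t,u)$ if and only if $L_s(t)\le u$. It follows that for $v<t$,
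\[
L_{T(t,u)}(v)=\sup\{L_{T(v,w)}(v):\ w\in\mathbb Q,\ w>0,\ L_{T(v,w)}(t)\le u\},
\]
where $\sup\emptyset=0$. Thus (c) determines the joint law of the $L_{T(t,u)}(v)$ for all $t,u,v$.

Let $\sigma\le\tau$ be a random time. By (a), (b) and Lebesgue's differentiation theorem, the occupation measure on $[0,\sigma]$ has a measurable density which, for a.e.\ $v$, is a.s.\ equal to $L_\sigma(v)$. The joint law of integrals of measurable processes is determined by their finite dimensional laws, as one sees by sampling independent uniform levels and using the law of large numbers. Hence the joint law of the times $T(t,u)=\int_0^aL_{T(t,u)}(v)dv$ is determined. These include $\tau=T(0,x)$. The same then holds for
\[
L_s(t)=\sup\{u\in\mathbb Q,\ u>0:\ T(t,u)<s\wedge\tau\},
\]
and for $\int_0^sH_rdr=\int_0^avL_s(v)dv$, jointly with $\tau$. This determines the law of $(H,\tau)$.
\end{proof}

\section{Correspondence between forests and paths}
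\subsection{Ranked forests}
Fix an integer $N\ge1$. For $n\ge2$, define the rates
\[
\nu(0)=\frac{\psi(N)}N,\qquad\nu(n)=\beta N\1_{\{n=2\}}+\frac1N\int e^{-Ny}\frac{(Ny)^n}{n!}\pi(dy).
\]
This is a classical discretization of $\psi$; see for instance \cite{DW}. It satisfies $\sum_n(n-1)\nu(n)=0$ and
\begin{equation}\label{pgf}
\sum_n\nu(n)(r^{n}-r)=\frac{\psi(N(1-r))}N,\qquad|r|\le1 .
\end{equation}
A \emph{scheme} is a sequence of functions $f_N$ on $\R_+$, with $f_N(0)=0$, each constant near $\infty$, which are uniformly bounded on compact intervals. Put $\Delta_i=f_N(i/N)-f_N((i-1)/N)$.

The individuals alive at a given time are ranked from left to right. The individual of rank $i$ is replaced by $n$ individuals, of consecutive ranks, at rate $\nu(n)$. In addition, as in \cite{BP}, it splits into two at rate $N\Delta_i^+$ and dies at rate $N\Delta_i^-$. These events are given by independent Poisson processes of \emph{marks}, one for each rank and each kind of event.

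Let $Y^{t,j}_v$ be the number of descendants at time $v\ge t$ of the first $j$ individuals at time $t$. It jumps by $n-1$ at each mark with $n$ offspring whose rank is at most its current value. This defines it for all $j\ge0$, whatever the actual population size. These discrete lines do not explode, do not cross, and stay together when they meet. We set
\[
Z^{N,t,u}_v=N^{-1}Y^{t,\fl{Nu}}_{v\vee t}.
\]

Put $\bar\nu(l)=\sum_{n>l}\nu(n)$ for $l\ge1$, and $b_*(k)=N\sum_{i\le k}\Delta_i^+$. If $q(k)=N(p(k)-p(k-1))$, the generator of a discrete line maps $p$ to
\begin{equation}\label{dgen}
\frac kN\Big[\sum_{l\ge1}\bar\nu(l)\big(q(k+l)-q(k)\big)+\frac{b_*(k)}k\big(q(k+1)-q(k)\big)\Big]+f_N\Big(\frac kN\Big)q(k).
\end{equation}
Here we used $\sum_l\bar\nu(l)=\nu(0)$. We also record two consequences of \eqref{pgf}, valid for $0\le r<1$ and $0\le\xi\le N$:
\begin{gather}
\sum_l\bar\nu(l)(1-r^l)=\Phi(N(1-r)),\label{ladder}\\
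N\sum_n\nu(n)\,\varphi\Big(\frac{\xi(n-1)}N\Big)=e^{\xi/N}\psi\big(N(1-e^{-\xi/N})\big)\ge\psi(\xi/2).\label{conv}
\end{gather}

\subsection{A discrete Ray--Knight theorem}
Fix $a,x>0$. Start with $\fl{Nx}$ ancestors and kill the population at time $a$. Let $H^N$ be the contour process of the resulting planar forest, run from left to right with slopes $\pm2N$. It ends at a time $\tau^N$, after which $H^N=0$. Define $L^N_s(t)$ from $H^N$ by \eqref{lt}.

The excursions of $H^N$ above $t<a$ correspond, in order, to the individuals alive at time $t$. Each completed excursion contributes $1/N$ to $L^N_s(t)$, and an excursion in progress contributes $1/(2N)$. Let $T^N(t,u)$ be the end of the $\fl{Nu}$--th excursion above $t$, or $\tau^N$ if there are fewer. The descendants of an individual are the excursions nested in its own. Counting them gives the following lemma.

\begin{lem}\label{dRK}
Let $0\le t\le v<a$ and $Nu\ge1$. Then
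\[
L^N_{T^N(t,u)}(v)=Z^{N,t,u}_v\wedge Z^{N,0,x}_v,\qquad L^N_{\tau^N}(v)=Z^{N,0,x}_v .
\]
Moreover, for all $s$ and $j$, $NL^N_s(t)\le j$ implies $NL^N_s(v)\le Y^{t,j}_v$, and $NL^N_s(t)\ge j$ implies $NL^N_s(v)\ge Y^{t,j}_v$.
\end{lem}

\subsection{Coalescence}
The next estimate is the key to tightness. It uses no regularity of the $f_N$.
\begin{prop}\label{coal}
For every scheme, every compact interval $I$ and every $h>0$, there is a constant $C$ such that, for large $N$ and all $j<k$,
\[
\P\big(Y^{0,j}_h<Y^{0,k}_h,\text{ and both lines stay in $NI$ during }[0,h]\big)\le C\,\frac{k-j}N .
\]
\end{prop}
\begin{proof}
Let $R$ be the increasing Markov chain whose generator is the bracket in \eqref{dgen}. Put
\[
\gamma(k)=\frac{f_N(k/N)}{k/N}\1_{\{k\in NI\}},\qquad q(k)=\E_k\exp\int_0^\infty\gamma(R_r)\,dr .
\]
The function $\gamma$ is bounded uniformly in $N$. The chain $R$ dominates the compound Poisson process with jump rates $\bar\nu$. With $K=\max I$ and $N\ge\lambda$, identity \eqref{ladder} gives
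\[
\P_k(R_r\le NK)\le e^{\lambda K-r\Phi(\lambda/2)} .
\]
Choose $\lambda$ such that $\Phi(\lambda/2)>\sup_N\|\gamma\|_\infty+1$. We find $c\in(0,1)$ such that $c\le q\le1/c$ for all large $N$.

Let $p(k)=N^{-1}\sum_{1\le i\le k}q(i)$. Conditioning on the first jump of $R$ shows that \eqref{dgen} vanishes on $NI$. Therefore
\[
D=p(Y^{0,k})-p(Y^{0,j})
\]
is a nonnegative local martingale until one of the lines leaves $NI$. We stop at that time.

Let $\xi:[0,h]\to(0,N]$ be of class $C^1$. The drift of $1-e^{-\xi D}$ is $e^{-\xi D}$ times
\[
\xi'D-\sum(\text{rate of a jump})\,\varphi\big(\xi\cdot\text{size of that jump}\big),
\]
where the sum runs over the possible jumps of $D$. Since $\varphi\ge0$, we get an upper bound by keeping only the marks of rates $\nu(n)$ whose rank lies between the two lines. There are $Y^{0,k}-Y^{0,j}\ge cND$ such ranks. Such a mark changes $D$ by an amount which has the sign of $n-1$ and modulus at least $c|n-1|/N$. By \eqref{conv}, the last display is at most
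\[
D\big(\xi'-c\,\psi(c\xi/2)\big).
\]
Take the solution of $\xi'=c\psi(c\xi/2)$ with $\xi(h)=N$. By \eqref{grey}, $\xi(0)$ is bounded uniformly in $N$. The process $1-e^{-\xi D}$ is then a nonnegative supermartingale. Its initial value is at most $\xi(0)(k-j)/(cN)$. On the event of the statement, its final value is at least $1-e^{-c}$.
\end{proof}

\section{Weak convergence}
\subsection{Weak convergence of the populations}
We call a scheme \emph{admissible} if the lines of the flow do not explode and the following hold.
\begin{itemize}
\item[(C1)] For every finite family of starting points, $(Z^{N,t_i,u_i})_i\Rightarrow(Z^{t_i,u_i})_i$ in the Skorokhod topology.
\item[(C2)] For every $\eps>0$, $\lim_{\eta\to0}\limsup_N\P(Z^{N,0,\eta}_\eps>0)=0$.
\end{itemize}
The limit lines have no fixed discontinuities, so (C1) includes the convergence of finite dimensional laws.

\begin{prop}\label{natural}
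Suppose that $f$ is continuous on $[0,\infty)$, that $f(0)=0$ and that the lines do not explode. Suppose also that either $\beta>0$, or $f(z)\le\theta z$ near $0$ for some $\theta\ge0$. Then the scheme $f_N(z)=f(z\wedge N)$ is admissible. The convergence in {\rm(C1)} is uniform for starting points in compact subsets of $\R_+^2$.
\end{prop}
\begin{proof}
We begin with (C2). Write $Z^N=Z^{N,0,\eta}$, and stop this process when it leaves $(0,\delta]$.

If $\beta>0$, choose $\delta$ such that $f\le\beta/4$ on $[0,\delta]$. We use the concavity of the square root, and the inequality $\sqrt{k+1}+\sqrt{k-1}-2\sqrt k\le-k^{-3/2}/4$ for the critical binary marks of rate $\beta N$. They show that the drift of $\sqrt{Z^N}$ is at most $-\beta/(8\sqrt\delta)$. So the probability of exceeding $\delta$, or of not exiting before time $\eps$, is $O(\sqrt\eta)$ uniformly in $N$.

If $f(z)\le\theta z$ on $[0,\delta]$, the probability of exceeding $\delta$ before time $\eps$ is at most $e^{\theta\eps}\eta/\delta$. Let $\xi'=\psi(\xi/2)-\theta\xi$ with $\xi(\eps)=N$. The computation of Proposition \ref{coal} shows that $1-e^{-\xi Z^N}$ is a supermartingale, and $\xi(0)$ is bounded by \eqref{grey}. So the probability of not exiting before time $\eps$ is $O(\eta)$. This proves (C2).

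For (C1) we let the starting points depend on $N$ and converge, which gives the uniformity. Changing $f$ above $K$ does not affect the lines until they exceed $K$. As there is no explosion, we may assume that $f$ has compact support. Then $Z^N_v-v\|f\|_\infty$ is a supermartingale, which gives compact containment.

For a purely imaginary vector $\lambda$, put $e_\lambda(z)=\exp(-\sum_j\lambda_jz_j)$ and $\Lambda(w)=\sum_j\lambda_j\1_{\{w\le z_j\}}$. In $\Lambda$ and in the next display, we sum only over the lines which have started. A mark of rank $i$ with $n$ offspring multiplies $e_\lambda$ by $r_i^{n-1}$, where $r_i=e^{-\Lambda(i/N)/N}$. By \eqref{pgf}, the generator maps $e_\lambda$ to $e_\lambda$ times
\[
\frac1N\sum_ir_i^{-1}\psi\big(N(1-r_i)\big)-\sum_j\lambda_jf(z_j)+O\Big(\frac1N\sum_{i\le N\max z}|\Delta_i|\Big).
\]
Since $f$ is uniformly continuous, this converges locally uniformly to
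\[
\int_0^\infty\psi(\Lambda(w))\,dw-\sum_j\lambda_jf(z_j).
\]
Tightness follows from \cite[Theorems 3.9.1 and 3.9.4]{EK}. Every limit solves the martingale problem on exponentials of the system of equations \eqref{sde}. So it has the semimartingale characteristics of that system \cite[Theorem II.2.42]{JS}. By the representation theorems for martingale measures and point processes (\cite{EM}, \cite[Section II.7]{IW}), it solves the system on an extension of the probability space. Finally, (C2) and the strong Markov property of the discrete lines show that each coordinate of the limit stays at $0$ after reaching it. Pathwise uniqueness identifies the limit with the lines of the flow.
\end{proof}

For any admissible scheme we have
\begin{equation}\label{surv}
\limsup_N\P(Z^{N,0,u}_{2\eps}>0)\le\P(Z^{0,u}_\eps>0).
\end{equation}
Indeed, $\P(Z^{N,0,u}_{2\eps}>0)\le\P(Z^{N,0,u}_\eps\ge\eta)+\P(Z^{N,0,\eta}_\eps>0)$, and we apply (C1) and (C2).

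\begin{prop}\label{exist}
Assume {\rm(A)}, and let $g_m$ be as in Lemma \ref{approx}. If $m_N\to\infty$ slowly enough, then the scheme $f_N=g_{m_N}$ is admissible and $f_N$ is $\sqrt N$--Lipschitz for large $N$.
\end{prop}
\begin{proof}
Proposition \ref{natural} applies to each $g_m$. Choose an increasing sequence $N_m$ such that the following hold for the interaction $g_m$ and all $N\ge N_m$.
\begin{itemize}
\item For every family of at most $m$ starting points in $[0,m]^2$, the laws of the discrete and of the limit lines are within Prokhorov distance $1/m$.
\item For $u,\eps\in\{1,1/2,\dots,1/m\}$, the two probabilities in \eqref{surv} satisfy that inequality up to an error $1/m$.
\item The function $g_m$ is $\sqrt N$--Lipschitz and supported in $[0,N]$.
\end{itemize}
If $m_N\to\infty$ and $N_{m_N}\le N$ for large $N$, then Lemma \ref{approx} gives (C1) and (C2).
\end{proof}

\subsection{Tightness of $H^N$}
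In the rest of this section we fix an admissible scheme.
\begin{prop}\label{tight}
The sequence $(H^N,\tau^N)$ is tight in $C([0,\infty))\times\R_+$.
\end{prop}
\begin{proof}
The variables $\tau^N=\int_0^aZ^{N,0,x}_vdv$ are tight by (C1).

Fix $t\ge0$ and $\eps>0$ with $t+\eps<a$. Call an excursion above $t$ \emph{tall} if it exceeds $t+\eps$. Its \emph{ascent} runs from its beginning to its first passage above $t+\eps$. Its \emph{descent} runs from its last passage to its end. If $|H^N_s-H^N_{s'}|>2\eps$, then $[s,s']$ contains the ascent or the descent of a tall excursion above one of the finitely many levels $l\eps$. It is therefore enough to show that, for fixed $t$, the shortest ascent or descent is bounded away from $0$ in probability.

Let $\alpha>0$. By (C1) and (C2), we can choose successively $K$, $\eta<K$ and $h<\eps/3$ such that, for large $N$, the following holds with probability at least $1-\alpha$:
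\begin{itemize}
\item $Z^{N,0,x}_t\le K$ and $Z^{N,t,\eta}_{t+\eps}=0$;
\item $Z^{N,t,\eta}$ and $Z^{N,t,K}$ stay in $I=[\eta/2,2K]$ during $[t,t+3h]$.
\end{itemize}
On this event, every tall excursion has a rank $k$ with $\fl{N\eta}<k\le NK$, and the lines $Y^{t,k-1}$ and $Y^{t,k}$ stay in $NI$ during $[t,t+3h]$.

Let $\delta>0$ and $v\in[t+h,t+2h]$. Say that $k$ is \emph{bad at $v$} if these two lines stay in $NI$ during $[t,t+3h]$ and, among the descendants of $k$ alive at time $v$, one of the first $\lceil N\delta\rceil$ or of the last $\lceil N\delta\rceil$ has descendants at time $t+3h$. We apply Proposition \ref{coal} twice. On $[t,t+h]$, it shows that $k$ has descendants at time $v$, its two lines having stayed in $NI$, with probability at most $C/N$. Given the past at time $v$, we apply it on $[v,v+h]$ to each of the two blocks of at most $\lceil N\delta\rceil$ descendants. Thus
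\[
\P(\text{some }k\le NK\text{ is bad at }v)\le NK\cdot\frac CN\cdot2C\Big(\delta+\frac1N\Big).
\]
By Fubini's theorem and Markov's inequality, we can choose $\delta$ such that, for large $N$, the levels $v$ at which some $k$ is bad have measure at most $h/2$ with probability at least $1-\alpha$.

Suppose that both events occur. Consider a tall excursion and a level $v\in[t+h,t+2h]$ at which no rank is bad. The excursion completes at least $\lceil N\delta\rceil$ subexcursions above $v$ before it first exceeds $t+3h$, and as many after it last does so. Hence its ascent and its descent each accumulate a local time at least $\delta$ at level $v$. Integrating over $v$, we see that each lasts at least $\delta h/2$.
\end{proof}

We next control the local times. Let $E_N(t,\eps)$ be the event that, for $1\le l\le K/\delta+2$, the line $Z^{N,t,l\delta}$ stays within $\delta/2$ of $l\delta$ during $[t,t+\eps]$. Given $s$, take the largest $l\ge0$ with $\fl{Nl\delta}\le NL^N_s(t)$. By Lemma \ref{dRK}, $L^N_s(\cdot)$ then lies between the lines started from $(t,l\delta)$ and $(t,(l+1)\delta)$. Therefore, for large $N$,
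\begin{equation}\label{sand}
\sup_s\ \sup_{t\le v\le t+\eps,\ v<a}|L^N_s(v)-L^N_s(t)|\le2\delta\quad\text{on }E_N(t,\eps)\cap\{Z^{N,0,x}_t\le K\}.
\end{equation}
By (C1) and the right continuity of the lines, $\limsup_N\P(E_N(t,\eps)^c)\to0$ as $\eps\to0$.

\subsection{Weak convergence of $H^N$}
\begin{thm}\label{convH}
For every admissible scheme, $(H^N,\tau^N)$ converges weakly to an exploration process $(H,\tau)$ with ceiling $a$ and mass $x$. The convergence is joint with that of $L^N_\cdot(t)$ to $L_\cdot(t)$, uniformly in the exploration time, for any finite set of levels $t\in[0,a)$.
\end{thm}
\begin{proof}
By Proposition \ref{tight} and Lemma \ref{uniq}, it is enough to consider a subsequential limit $(H,\tau)$ and to check Definition \ref{def} and the joint convergence.

The occupation measure of $H^N$ on $[0,\tau^N]$ has the density $Z^{N,0,x}$, whose supremum on $[0,a]$ is tight. So the limit measure has a bounded density, which proves (a). In particular, for fixed $\eps$, the processes
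\[
\frac1\eps\int_0^s\1_{\{t<H^N_r\le t+\eps\}}dr=\frac1\eps\int_t^{t+\eps}L^N_s(v)\,dv
\]
converge uniformly in $s$, jointly with $H^N$, to the same functionals of $H$. By \eqref{sand}, they approximate $L^N_s(t)$ in probability as $\eps\to0$, uniformly in $s$ and in large $N$. Hence the functionals of $H$ are Cauchy in probability for the uniform norm. This proves (b), and the joint convergence follows from \cite[Theorem 3.2]{Bi}.

For (c), fix a finite set of levels, including $0$. Fix also a countable dense set of masses, containing $x$ and the masses of interest. Along a further subsequence, and using Skorokhod's representation, we may assume that the corresponding local times, values of lines and times $T^N(t,u)$ converge a.s. Let $T'(t,u)$ be the limit of $T^N(t,u)$. Lemma \ref{dRK} gives
\[
L_{T'(t,u)}(v)=Z^{t,u}_v\wedge Z^{0,x}_v,\qquad v\ge t .
\]
For $u'>u$ we claim that
\[
T'(t,u)\le T(t,u)\le T'(t,u').
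\]
The first inequality holds because $L_{T'(t,u)}(t)\le u$. If $Z^{0,x}_t>u$, then $L_{T'(t,u')}(t)>u$, which gives the second. Otherwise $T^N(t,u')=\tau^N$ for large $N$, so that $T'(t,u')=\tau$.

It remains to show that $Z^{t,u'}_v\to Z^{t,u}_v$ in probability as $u'\downarrow u$, for $v>t$. For $h\le v-t$ and $u'\le2u$, Proposition \ref{coal} and (C1) give
\[
\P(Z^{t,u'}_v\ne Z^{t,u}_v)\le C_h(u'-u)+\limsup_N\P\big(Z^{N,0,u}\text{ or }Z^{N,0,2u}\text{ leaves }[u/2,4u]\text{ by time }h\big).
\]
Let $u'\downarrow u$ and then $h\to0$. We obtain $L_{T(t,u)}(v)=Z^{t,u}_v\wedge Z^{0,x}_v$ a.s., which proves (c).
\end{proof}

\section{Generalized Ray--Knight theorem}
\subsection{The main theorem}
\begin{thm}[Generalized Ray--Knight theorem]\label{main}
Let $\psi$ satisfy \eqref{grey}, and let $f$ be Borel and locally bounded on $(0,\infty)$. The flow \eqref{sde} has an exploration process for every ceiling $a$ and every mass $x$ if and only if {\rm(A)} holds.

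In that case the exploration process is unique in law. Admissible schemes exist, and for each of them it is the weak limit of the contour processes $H^N$. In particular, with $\tau_y=\tau\wedge\inf\{s:L_s(0)>y\}$,
\[
\{L_{\tau_y}(t),\ 0\le t<a,\ 0<y\le x\}\stackrel{(d)}=\{Z^{0,y}_t,\ 0\le t<a,\ 0<y\le x\}.
\]
\end{thm}
\begin{proof}
If (A) holds, all the assertions follow from Proposition \ref{exist}, Theorem \ref{convH} and Lemma \ref{uniq}.

Conversely, suppose that exploration processes exist for all $a$ and $x$. For $v<a$, the variable $Z^{0,x}_v$ has the law of $L_\tau(v)$, which is finite. So the lines do not explode.

Next, $\tau>0$, $H_0=0$ and $H$ is continuous. Hence there are $s>0$ and $a'<a$ such that, with positive probability, $s<\tau$ and $\max_{[0,s]}H<a'$. On this event $L_s(a')=0$, while the occupation density on $[0,s]$ has integral $s$ over $[0,a']$. By Fubini's theorem there are $t<a'$ and $u>0$ such that
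\[
\P\big(L_s(t)>u,\ L_s(a')=0\big)>0 .
\]
On the latter event $T(t,u)\le s$, so that $L_{T(t,u)}(a')=0$. By (c), $Z^{t,u}_{a'}\wedge Z^{0,x}_{a'}$ vanishes with positive probability. This proves (A).
\end{proof}

\begin{rem}
(i) If $f(z)\le\theta z$ for all $z$, with $\theta\ge0$, the lines lie below those of the branching process with mechanism $\psi(\lambda)-\theta\lambda$. Hence (A) holds. This covers the interactions of \cite{BPS,LePW,BP,LiPW,BFF}. For criteria in the presence of jumps when $-f$ is of L\'evy--Khintchine type, see Foucart and Rebotier \cite{FR}.

(ii) If $\pi=0$, let $p'(z)=\exp(-\int_1^zf(w)\,dw/(\beta w))$. By Feller's test, (A) is equivalent to
\[
\int_0^1\frac{p(z)-p(0+)}{zp'(z)}\,dz<\infty\qquad\text{and}\qquad\int_1^\infty\frac{p(\infty)-p(z)}{zp'(z)}\,dz=\infty .
\]

(iii) The proof that (A) is necessary does not use \eqref{grey}. When $f=0$ and \eqref{grey} fails, no line reaches $0$. So Grey's condition cannot be dropped.

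(iv) If $Z^{0,x}$ dies out a.s., then \eqref{surv} shows that a high ceiling is reached with small probability, uniformly in large $N$. In that case the contour processes also converge without a ceiling.
\end{rem}

\subsection{The binary case}
\begin{thm}\label{binary}
Assume that $\pi=0$ and that {\rm(A)} holds. Then $L_s(t)$ has a version which is jointly continuous on $\R_+\times[0,a]$. For every admissible scheme, the convergence of $L^N$ to $L$ is uniform in $(s,t)$.

If moreover $f$ is bounded near $0$, then \eqref{eqH} holds for $s\le\tau$. Here $B$ is a Brownian motion stopped at $\tau$, in a filtration to which $H$ is adapted.
\end{thm}
\begin{proof}
We extend $L^N_s$ to the level $a$ by left continuity.

\emph{Step 1: continuity.} The lines are continuous and their drift is locally bounded. By (C1) and the Burkholder--Davis--Gundy inequality, $\limsup_N\P(E_N(t,\eps)^c)\le C\eps^2$. Apply \eqref{sand} at the levels $t=0,\eps,2\eps,\dots$ A union bound shows that the functions $L^N_s(\cdot)$ are asymptotically equicontinuous in probability, uniformly in $s$. Let $\omega$ be their common modulus of continuity. For $s<s'$, the function $L^N_{s'}-L^N_s$ is nonnegative, with integral at most $s'-s$. So for $\eps<a$ it is bounded by $2\omega(\eps)+(s'-s)/\eps$. Thus $L^N$ is tight for the uniform topology, with continuous limits. Any limit is an occupation density of $H$, and hence a version of $L$.

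\emph{Step 2: the discrete equation.} Now let $f$ be bounded near $0$, and use the scheme of Proposition \ref{exist}. The birth and death rates $\mu_j$ and $\lambda_j$ of rank $j$ are $\beta N+O(\sqrt N)$. Put $b(k)=\sum_{j\le k}\mu_j$ and $d(k)=\sum_{j\le k}\lambda_j$, so that $b(k)-d(k)=Nf_N(k/N)$.

Let $J_s(t)$ be the number of excursions above $t$ begun by time $s$, and let $j_s$ be the rank of the individual visited at time $s$. Then $J_s(t)/N$ and $j_s/N$ are within $1/N$ of $L^N_s(t)$ and $L^N_s(H^N_s)$, respectively.

The contour passes along each rank at each level at most once upwards and once downwards. The first passage reveals the death marks there, and the second reveals the birth marks. So, inside $(0,a)$ and in its own filtration, $H^N$ turns down at rate $2N\lambda_{j_s}$ while it ascends, and turns up at rate $2N\mu_{j_s}$ while it descends (compare \cite{BP}). Let $n^-_s$ and $n^+_s$ count the local minima and the local maxima in $(0,a)$ up to time $s$. Then
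\[
\mathcal M^N_s=\frac1N\Big(n^-_s-n^+_s-\int_0^a\big[b\big(J_s(t)-\1_{\{t<H^N_s\}}\big)-d(J_s(t))\big]dt\Big)
\]
is a martingale. Its jumps have size $1/N$, and its bracket is $2\beta(s\wedge\tau^N)(1+O(N^{-1/2}))$.

Counting the ascending pieces by their beginnings and by their ends shows that $n^-_s-n^+_s$ differs from $J_s(a-)-J_s(0)$ by at most $1$. Hence
\begin{equation}\label{deq}
\beta H^N_s=\mathcal M^N_s+L^N_s(0)-L^N_s(a)+\int_0^af_N\big(J_s(t)/N\big)\,dt+O(N^{-1/2}).
\end{equation}
Along a subsequence, $\mathcal M^N$ converges jointly with $(H^N,\tau^N,L^N)$ to a continuous martingale with bracket $2\beta(s\wedge\tau)$. We call it $\sqrt{2\beta}B$. By Skorokhod's representation, we may assume that the convergence is almost sure.

\emph{Step 3: an occupation bound.} Let $I=[\eta,K]$, and let $g\ge0$ vanish outside $I$. We claim that
\begin{equation}\label{occ}
\E\Big[\1_{\{\sup L^N\le K\}}\int_0^{\tau^N}\1_{\{j_s\ge N\eta\}}\int_0^ag\big(J_s(t)/N\big)\,dt\,ds\Big]\le\frac CN\sum_kg(k/N).
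\end{equation}
The measure $ds$ gives the weight $dr/(2N)$ to each of the two visits of rank $j$ at level $r$.

For $t>r$, the value of $J_s(t)$ at these visits is $Y^{r,j-1}_t$ or $Y^{r,j}_t$. Stop such a line $Y$ when it exceeds $NK$. The drift of $|Y-k|$ is at least $2\beta Nk$ when $Y=k$, and at least $-CN$ otherwise. So the expected time spent at $k\in NI$ before time $a$ is at most $C/N$. This bounds the part $t>r$ of \eqref{occ}.

For $t<r$, we have $J_s(t)=k$ exactly when $Y^{t,k-1}_r<j\le Y^{t,k}_r$. Define $q$ by $q(N)=1$ and $q(k+1)b(k)=q(k)d(k)$. The ratios $d(k)/b(k)$ are $1+O(1/N)$ on compact intervals, so $q$ is bounded above and below on $NI$. With $p(k)=\sum_{1\le i\le k}q(i)$, the process $p(Y^{t,k})-p(Y^{t,k-1})$ is a nonnegative supermartingale. So, for $k\in NI$, the expected number of such $j\in NI$ is at most $C$. This bounds the part $t<r$.

By Fatou's lemma, first for continuous $g$ and then as an inequality between measures, \eqref{occ} passes to the limit. For Borel $g\ge0$ vanishing outside $(\eta,K)$,
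\begin{equation}\label{occ2}
\E\Big[\1_{\{\sup L<K\}}\int_0^\tau\1_{\{L_s(H_s)>\eta\}}\int_0^ag(L_s(t))\,dt\,ds\Big]\le C\int g .
\end{equation}

\emph{Step 4: the limit.} On $\{\sup L<K,\ s<\tau\}$, we show that $f_N(J_s(t)/N)\to f(L_s(t))$ in measure for $\P\otimes ds\otimes dt$.

If $t>\max_{[0,s]}H$, both terms vanish for large $N$. The set where $t<\max_{[0,s]}H$ and $L_s(t)=0$ is negligible. Indeed, on this set $L_s(v)>0$ for some rational $v\in(t,a)$, and $s\le T(t,u)$ for all $u>0$. So $L_{T(t,u)}(v)>0$ for all $u>0$. For fixed $t$ this has probability zero, by (c) and \eqref{ext}.

The contour spends a time at most $a\eta$ on the ranks $j\le N\eta$. So the set $\{s<\tau:L_s(H_s)<\eta\}$ has measure at most $a\eta$. We may therefore restrict ourselves to the set where $L_s(t)>\eta$ and $L_s(H_s)>\eta$. There, for continuous $g$,
\[
|f_N(J/N)-f(L)|\le|f_N-g|(J/N)+|g(J/N)-g(L)|+|g-f|(L).
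\]
The middle term tends to $0$. We apply \eqref{occ} and \eqref{occ2} to the other two, and use the Lipschitz bound on $f_N$ to compare the sum in \eqref{occ} with an integral. Their contribution is at most $C\int_I|f-g|+o(1)$, which can be made arbitrarily small. This proves the convergence in measure.

The $f_N$ are uniformly bounded on $[0,K+1]$. So \eqref{deq} yields \eqref{eqH} for a.e.\ $s\le\tau$. Finally, $L_s(t)=L_{s'}(t)$ when $t$ lies outside the range of $H$ on $[s,s']$. Hence the last term of \eqref{eqH} is continuous in $s$, and the equation holds for all $s\le\tau$.
\end{proof}

\begin{rem}
If $f\in C^1(\R_+)$ and $f(0)=0$, the occupation formula gives
\[
\int_0^af(L_s(t))\,dt=\int_0^sf'(L_r(H_r))\,dr .
\]
Thus \eqref{eqH} is the equation of \cite{BP}. For linear $f$ and $\beta=\sigma^2/2$, it defines the reflected Brownian motion with drift of \cite{BPS}. If $f$ equals a constant $c$ on $(0,\infty)$, the integral is $c\max_{[0,s]}H$. We then obtain a reflected Brownian motion perturbed at its maximum (see \cite{CD}), and (A) becomes the condition $c<\beta$.
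\end{rem}

\begin{rem}
Two questions are not settled here. For nonsmooth $f$, the process $H$ is characterized by its Ray--Knight property, and we have not shown that \eqref{eqH} alone determines its law. When $\pi\ne0$, we derive no stochastic equation for $H$, whereas \cite{LiPW} gives one for $\beta>0$ and smooth $f$.
\end{rem}

\end{document}
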